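\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{vojta}{Statement (V)}

\begin{document}
\title[Sums of two units and the discriminant]{Bounding sums of two units by the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a nonzero integer $n$ be the sum of two units that generate a field of degree $d\geq 3$ and discriminant $\Delta$. Taking as given the recently announced effective form of Vojta's inequality, we prove that $|n|\leq C|\Delta|^{\kappa+\eta}$, where $C$ is computable from $d$ and $\eta$. Here $\kappa=\min\{1,6/d\}$, except that $\kappa=3/2$ for two conjugate quartic units. This contains a conjecture of Visser and Ziegler, and the same bound holds for divisors of a fixed integer in place of units. We show unconditionally that the exponent $1$ is optimal for divisors of $2$, and that for units it cannot be lowered below $28/29$.
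\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $D$, with discriminant $\Delta_K$ and regulator $R_K$. We study the equation
\begin{equation}\label{eq:main}
 \eps+\delta=n,\qquad n\in\Z\setminus\{0\},
\end{equation}
in units $\eps,\delta$ of $K$. We measure a solution by
$$\HH=\max\{\log|n|,h(\eps),h(\delta)\},$$
where $h$ is the absolute logarithmic Weil height. A real quadratic unit and its conjugate always have an integer sum, and we call such solutions \emph{trivial}. Let $N_K^-$ be the set of positive integers that occur in a solution of \eqref{eq:main}, but in no trivial one. This set is finite by the ineffective method of Tinkov\'a, Visser and Yatsyna \cite{TVY}.

Visser and Ziegler \cite[Theorem~1 and Proposition~2]{VZ} bounded $\HH$ effectively in terms of $K$ when $\eps$ and $\delta$ are not conjugate. Under the same restriction Ziegler \cite[Theorem~2]{Ziegler} obtained $\log|n|\ll_D R_K^2\log (R_K+2)$. These bounds for $n$ can be exponential in a power of $|\Delta_K|$. In \cite[Conjecture~1]{VZ} an effective bound is predicted for all nontrivial solutions.

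Our aim is to bound all nontrivial solutions by a power of the discriminant, and to find the right power. We use one strong input: the effective form of Vojta's height inequality \cite{Vojta} for points of bounded degree, which has been announced in recent work of OpenAI \cite{OpenAI}. The $abc$ case is quoted in \cite{AbVar}. The higher-dimensional inequality, with a computable exceptional set, is applied to the Skolem problem in \cite{Skolem}; see also \cite{Baccetti}. We know \cite{OpenAI} only through these papers and have not checked it. We therefore write out exactly what we use, as Statement (V) in Section~\ref{sec:prelim}, and mark every result that depends on it.

It costs nothing to work with divisors of a fixed integer $M\geq 1$. An \emph{$M$-solution} is a solution of \eqref{eq:main} in algebraic integers $\eps,\delta$ dividing $M$, so units are the case $M=1$. Its \emph{degree} $d$ and \emph{discriminant} $\Delta$ are those of $L=\Q(\eps)=\Q(\delta)$.

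\begin{theorem}\label{th:main}
Assume \textup{(V)}. Let $d\geq 3$, $M\geq 1$ and $\eta>0$. There is an effectively computable constant $C=C(d,M,\eta)$ such that every $M$-solution of degree $d$ satisfies
$$\HH\leq(\kappa+\eta)\log|\Delta|+C,$$
where $\kappa=3/2$ if $d=4$ and $\eps,\delta$ are conjugate, and $\kappa=\min\{1,6/d\}$ otherwise.
\end{theorem}

This gives the conjecture of \cite{VZ} in a form that is uniform in the field.

\begin{corollary}\label{cor:main}
Assume \textup{(V)}. Let $K$ be any number field of degree $D$. Put $\kappa_K=3/2$ if $K$ is a quartic field with a quadratic subfield, and $\kappa_K=\min\{1,6/D\}$ otherwise. Then every nontrivial solution of \eqref{eq:main} in units of $K$ satisfies
$$\HH\leq(\kappa_K+\eta)\log|\Delta_K|+C(D,\eta),$$
with $C(D,\eta)$ effectively computable. In particular, $N_K^-$ is effectively computable for every $K$.
\end{corollary}

If $K$ is primitive of unit rank $t\geq1$, then $\log|\Delta_K|\ll_D R_K^{1/t}$ by \cite{Silverman}. For such fields Corollary~\ref{cor:main} replaces $R_K^2\log(R_K+2)$ by $R_K^{1/t}$. The next theorem, which does not use (V), limits any further improvement.

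\begin{theorem}\label{th:sharp}
There are solutions with arbitrarily large $n$ of each of the following kinds:
\begin{enumerate}
\item[(i)] $2$-solutions of degree $3$ with $n\gg|\Delta|$;
\item[(ii)] solutions in units of degree $3$ with $n\gg|\Delta|^{28/29}$;
\item[(iii)] for each $d\geq3$, solutions in units of degree $d$ with $n\gg_d|\Delta|^{1/d}$.
\end{enumerate}
\end{theorem}

Thus the exponent $1$ in Theorem~\ref{th:main} is optimal for $d=3$ and even $M$, and $\kappa$ has the right order of magnitude as $d$ grows. We do not determine the best exponent for cubic units, which under (V) lies between $28/29$ and $1$, nor the best exponent in any degree $d\geq4$. In particular, we do not know whether the quartic exception is necessary.

Without (V) we cannot prove the whole conjecture. Linear forms in logarithms give the following.

\begin{proposition}\label{prop:baker}
Consider a solution of \eqref{eq:main} in units, of degree $d\geq3$. If at least two conjugates of $\eps$ have absolute value at most $1$, then $\HH\leq c(d)R_L\log(R_L+2)$, with $c(d)$ effectively computable.
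\end{proposition}

So the hypothesis of \cite[Theorem~1]{VZ} is needed only for those $\eps$ for which $\pm1/\eps$ is conjugate to a Pisot number.

\bigskip
We mention some further related work. Effective results on unit equations with rational coefficients go back to Brindza and Gy\H{o}ry \cite{BrGy}. Levesque and Waldschmidt \cite{LW1,LW2} solved families of Thue equations twisted by units. Their results cover \eqref{eq:main} when $L$ has at most one real embedding, and Proposition~\ref{prop:baker} is a simple instance of their approach with the regulator made explicit. The conjugate case contains the equation $\mathrm{Norm}(x+y\sqrt2+z\sqrt3)=1$, which Bajpai and Bennett \cite{BB} single out as resisting their matching method. Sums of three units in cyclic cubic fields are treated in \cite{PVZ}.

\bigskip
Section~\ref{sec:prelim} fixes notation and states (V). In Section~\ref{sec:four} we obtain the exponent $6/d$ from a four-term unit equation. This step is a standard application of (V), and it loses a factor $3$ on the exceptional curves. The main work is to reach the exponent $1$ without knowing these curves. In Section~\ref{sec:diff} we use all $d$ conjugates to build a differential that vanishes wherever $n$ does, and whose poles are bounded by the discriminant. In Section~\ref{sec:families} we turn this into an arithmetic inequality and prove Theorem~\ref{th:main} and Corollary~\ref{cor:main}. Sections~\ref{sec:baker} and~\ref{sec:examples} contain the proofs of Proposition~\ref{prop:baker} and Theorem~\ref{th:sharp}.

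\section{Preliminaries}\label{sec:preliminaries}\label{sec:prelim}

For an $M$-solution of degree $d$ we write $\eps_1,\dots,\eps_d$ for the conjugates of $\eps$, and we put $\delta_i=n-\eps_i$. In Sections~\ref{sec:prelim}--\ref{sec:families}, $\eta$ is an arbitrarily small positive rational number, which we rescale without comment. All implied constants are effectively computable from $d$, $M$ and $\eta$.

\subsection{Heights and discriminants}

\begin{lemma}\label{lem:height}
Every $M$-solution of degree $d$ satisfies
\begin{align*}
\log|n|&\leq h(\eps/\delta)+\log(2M),\\
\max\{h(\eps),h(\delta)\}&\leq h(\eps/\delta)-\tfrac1d\log|n|+\log(2M^2).
\end{align*}
\end{lemma}

\begin{proof}
Put $\mu_i=2\max\{|\eps_i|,|\delta_i|\}$, so that $\mu_i\geq|n|\geq1$. The ideal $(\eps,\delta)$ divides $M$, hence
$$\frac1d\sum_{i=1}^d\log\mu_i\leq h(\eps/\delta)+\log(2M).$$
This gives the first inequality. Next, $\max\{1,|\eps_i|\}\leq\mu_i$ for all $i$. As the norm of $\eps$ divides $M^d$, some index has $\max\{1,|\eps_i|\}\leq M\leq M\mu_i/|n|$. This bounds $h(\eps)$, and $h(\delta)$ is treated in the same way.
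\end{proof}

For a number field $k$ put $\lambda(k)=[k:\Q]^{-1}\log|\Delta_k|$, and for an algebraic point $P$ put $\lambda(P)=\lambda(\Q(P))$. Standard properties of the different give
\begin{equation}\label{eq:lambda}
\lambda(k)\leq\lambda(kk')\leq\lambda(k)+\lambda(k').
\end{equation}
For $g\in S_d$ let $\ind(g)$ be $d$ minus the number of cycles of $g$, counting fixed points as cycles. If $p>d$ is prime and the inertia group at $p$ acts on $\eps_1,\dots,\eps_d$ through $\langle g\rangle$, then $\ord_p\Delta=\ind(g)$.

\begin{lemma}\label{lem:closure}
The normal closure $\widetilde L$ of $L$ satisfies $\lambda(\widetilde L)\leq\frac12\log|\Delta|+O(1)$.
\end{lemma}

\begin{proof}
The primes $p\leq d$ contribute $O(1)$ to $\lambda(\widetilde L)$. A prime $p>d$ whose inertia generator $g$ has order $e>1$ contributes $(1-1/e)\log p$. Either $\ind(g)\geq2$, or $g$ is a transposition and $e=2$. In both cases $1-1/e\leq\ind(g)/2$.
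\end{proof}

\subsection{Vojta's inequality}
Let $X$ be a smooth projective variety over a number field $k$, with canonical divisor $K_X$, a simple normal crossings divisor $E$ and an ample divisor $A$. Fix height functions and an integral model. For an algebraic point $P\notin E$ put
$$N^{(1)}(E,P)=\frac1{[k(P):\Q]}\sum_{\mathfrak p}\log \mathrm{Norm}\,\mathfrak p,$$
where $\mathfrak p$ runs over the primes of $k(P)$ at which $P$ meets $E$.

\begin{vojta}
From these data, an integer $r\geq1$ and $\eta>0$, one can compute a proper Zariski closed subset $Z\supseteq E$ of $X$ and a constant $C$ such that
$$h_{K_X+E}(P)\leq N^{(1)}(E,P)+\lambda(k(P))+\eta h_A(P)+C$$
for all $P\in X(\overline k)\setminus Z$ with $[k(P):k]\leq r$.
\end{vojta}

We need only two cases of (V): the projective plane with four lines in general position, and curves. For a curve the set $Z$ is finite, so its points outside $E$ can be absorbed into $C$.

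\section{The four-term equation}\label{sec:four}

Let $\Pi\subset\PP^3$ be the plane $x_1+x_2+x_3+x_4=0$. Call $P\in\Pi$ \emph{admissible} if it has degree at most $d^2$ and has coordinates that are algebraic integers dividing $M$, no two of which sum to zero.

\begin{lemma}\label{lem:four}
Assume \textup{(V)}. One can compute a closed set $Z\subset\Pi$, defined over $\Q$, which is a finite union of geometrically irreducible curves of degree at least $2$, such that
\begin{align}
h(P)&\leq(1+\eta)\lambda(P)+O(1)&&\text{for admissible }P\notin Z,\label{eq:generic}\\
h(P)&\leq(3+\eta)\lambda(P)+O(1)&&\text{for all admissible }P.\label{eq:all}
\end{align}
\end{lemma}

\begin{proof}
Let $E$ be the union of the four lines $x_i=0$. Then $K_\Pi+E$ is the class of a line, and $N^{(1)}(E,P)=O(1)$ for admissible $P$. So (V) gives \eqref{eq:generic} outside a computable proper closed set $Z_0$. After adding its conjugates we may assume that $Z_0$ is defined over $\Q$. Its isolated and singular points have bounded height.

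Let $Y$ be a geometrically irreducible curve in $Z_0$. The seven lines $x_i=0$ and $x_i+x_j=0$ carry no admissible points, so we may assume that $Y$ is none of them. Let $\widetilde Y$ be the normalization of $Y$, let $S\subset\widetilde Y$ be the reduced preimage of $E$, and put $\chi=\deg(K_{\widetilde Y}+S)$.

A line that meets $E$ in only two points is one of the lines $x_i+x_j=0$. Hence $\deg Y\leq\chi$ if $Y$ is a line. Otherwise $\deg Y\leq3\chi$, by the argument of Voloch \cite{Voloch} and Brownawell--Masser \cite{BM}. Indeed, any three of the functions $x_i/x_4$ on $\widetilde Y$ are then linearly independent. Their Wronskian divided by their product is a nonzero section of $3(K_{\widetilde Y}+S)$. Up to signs, the four sections so obtained define the map $\widetilde Y\to\Pi$.

Now apply (V) to $(\widetilde Y,S)$ over a field of definition, and use \eqref{eq:lambda}. For admissible smooth points $P$ of $Y$ we get
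$$h_{K_{\widetilde Y}+S}(P)\leq\lambda(P)+\eta h(P)+O(1).$$
The left side is at least $(\chi/\deg Y-\eta)h(P)-O(1)$, since a divisor of positive degree on a curve has height effectively bounded below. This proves \eqref{eq:generic} on the lines of $Z_0$ and \eqref{eq:all} on its other curves. We take $Z$ to be the union of the latter.
\end{proof}

For an $M$-solution put $P_{ij}=(\eps_i:\delta_i:-\eps_j:-\delta_j)\in\Pi$. This point is admissible whenever $\eps_j\notin\{\eps_i,\delta_i\}$. By Lemma~\ref{lem:height},
\begin{equation}\label{eq:HP}
\HH\leq h(\eps/\delta)+O(1)\leq h(P_{ij})+O(1).
\end{equation}

\begin{proposition}\label{prop:six}
Assume \textup{(V)}. Every $M$-solution of degree $d\geq3$ satisfies
$$\HH\leq(6/d+\eta)\log|\Delta|+O(1).$$
\end{proposition}

\begin{proof}
As $d\geq3$, some $P_{1j}$ is admissible. By \eqref{eq:lambda} we have $\lambda(P_{1j})\leq\frac2d\log|\Delta|$. Combine \eqref{eq:all} and \eqref{eq:HP}.
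\end{proof}

\section{A differential attached to a family}\label{sec:diff}

Consider a field of characteristic zero with a derivation. Let $N$ be a nonzero element, and let $F(T)$ be a monic separable polynomial of degree $d$ over this field with
$$F(0)=F(N)\neq0.$$
Let $X_1,\dots,X_d$ be the roots of $F$, and put
$$Y_i=N-X_i,\qquad\alpha_i=X_i'/X_i,\qquad\beta_i=Y_i'/Y_i,\qquad\nu=N'/N.$$
We define
\begin{equation}\label{eq:Q}
Q(T)=\prod_{i=1}^d(T-\alpha_i)-\prod_{i=1}^d(T-\beta_i).
\end{equation}
By symmetry, the coefficients of $Q$ lie in the ground field. From $N'=\alpha_iX_i+\beta_iY_i$ we get
\begin{equation}\label{eq:nu}
N(\nu-\alpha_i)=(\beta_i-\alpha_i)Y_i,\qquad N(\nu-\beta_i)=-(\beta_i-\alpha_i)X_i.
\end{equation}
Multiplying over $i$ gives the key identity
\begin{equation}\label{eq:root}
N^dQ(\nu)=\bigl(F(N)-F(0)\bigr)\prod_{i=1}^d(\beta_i-\alpha_i)=0.
\end{equation}
At a zero of $N$ the root $\nu$ of $Q$ has a pole. In the absence of ramification this forces the leading coefficient of $Q$ to vanish. The next lemma makes this precise.

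\begin{lemma}\label{lem:local}
Let $N\in\C[[z]]$ and $F\in\C[[z]][T]$ be as above, with derivation $d/dz$ and with $F(0)=F(N)\in\C^*$. Let $g\in S_d$ be the monodromy of the roots of $F$ around $z=0$. Suppose that $Q\neq0$, with leading term $cT^{d-k}$. Then for every integer $j\geq1$,
$$j\ord c+k(j-1)\geq j\ord N-\ind(g^j).$$
\end{lemma}

\begin{proof}
The substitution $z\mapsto z^j$ preserves the hypotheses and replaces $g$ by $g^j$. Since $c$ is homogeneous of degree $k$ in the $\alpha_i$ and $\beta_i$, it replaces $c$ by $(jz^{j-1})^kc(z^j)$. It therefore suffices to treat $j=1$.

For a polynomial $G$ with Puiseux series coefficients, let $w(G)$ be the least order of a coefficient. By Gauss's lemma, $w$ is additive on products. Let $e_i$ be the length of the cycle of $g$ containing $i$. Then $X_i$ and $Y_i$ are units of $\C[[z^{1/e_i}]]$, so $\alpha_i$ and $\beta_i$ have order at least $1/e_i-1$. Moreover,
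$$\sum_{i=1}^d(1-1/e_i)=\ind(g).$$
Hence $w(Q)\geq-\ind(g)$, which settles the case $\ord N=0$.

Suppose that $m=\ord N\geq1$. Then $\ord\nu=-1$, and \eqref{eq:nu} gives $\ord(\beta_i-\alpha_i)\geq m-1$. The telescoping sum
$$Q(T)=\sum_{i=1}^d(\beta_i-\alpha_i)\prod_{l<i}(T-\beta_l)\prod_{l>i}(T-\alpha_l)$$
now shows that $w(Q)\geq m-1-\ind(g)$. By \eqref{eq:root} we may write $Q=(T-\nu)Q_1$, where $Q_1$ also has leading coefficient $c$. As $w(T-\nu)=-1$, we conclude that
$$\ord c\geq w(Q_1)=w(Q)+1\geq m-\ind(g).$$
\end{proof}

\section{Solutions in one-parameter families}\label{sec:families}

\begin{proposition}\label{prop:one}
Assume \textup{(V)}. Every $M$-solution of degree $d\geq3$ in which $\eps$ and $\delta$ are not conjugate satisfies
$$\log|n|\leq(1+\eta)\log|\Delta|+O(1).$$
\end{proposition}

\begin{proof}
Let $f$ be the minimal polynomial of $\eps$. We view $(n,f)$ as a point of $\Z^{d+1}$ by listing the non-leading coefficients of $f$. Any computable finite set of such points may be discarded.

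\smallskip
\emph{Step 1: Reduction to a curve.}
The integers $f(0)$ and $f(n)$ divide $M^d$ and are congruent modulo $n$. We may assume that $|n|>2M^d$, and then $f(0)=f(n)$. We fix the common value $a$, for which there are finitely many choices.

Let $Z$ be the set given by Lemma~\ref{lem:four} with $\eta=1$. All $P_{ij}$ with $i\neq j$ are admissible. If one of them lies outside $Z$, then \eqref{eq:generic}, \eqref{eq:HP} and Lemma~\ref{lem:closure} give
$$\log|n|\leq2\lambda(\widetilde L)+O(1)\leq\log|\Delta|+O(1).$$
So we may assume that $(n,\eps_1,\dots,\eps_d)$ lies on the variety $V$ of all $(N,X_1,\dots,X_d)$ such that, with $Y_i=N-X_i$,
\begin{gather*}
N\neq0,\qquad\prod_i(-X_i)=\prod_iY_i=a,\\
X_i\neq X_j\quad\text{and}\quad(X_i:Y_i:-X_j:-Y_j)\in Z\qquad(i\neq j).
\end{gather*}
The last condition is a nontrivial algebraic relation between $X_i/N$ and $X_j/N$. Also, the ratios $X_i/N$ together determine $N^d$. Hence $\dim V\leq1$.

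Map $V$ to $\A^{d+1}$ by sending a point to $(N,F)$, where $F=\prod_i(T-X_i)$. The closure of the image is computable, is defined over $\Q$, has dimension at most $1$ and contains $(n,f)$. We discard its isolated and singular points. Then $(n,f)$ lies on exactly one geometric component $B$, which is therefore a curve defined over $\Q$. There are finitely many such curves, and we fix one. From now on $(N,F)$ is the generic point of $B$, and the $X_i$ are the roots of $F$. These satisfy the conditions defining $V$. We may assume that $N$ is not constant.

\smallskip
\emph{Step 2: Reduction to binary forms.}
Let $\widetilde B$ be the smooth projective model of $B$. Let $S$ be its reduced divisor at infinity, of degree $s\geq1$. The integer point $(n,f)$ lifts to a point $b\in\widetilde B(\Q)$ with $N^{(1)}(S,b)=O(1)$. If $\widetilde B$ has positive genus, then $K_{\widetilde B}+S$ is ample and (V) bounds the height of $b$. So we may assume that $\widetilde B$ has genus $0$. One can decide whether such a curve has a rational point and, if it does, identify it with $\PP^1_\Q$.

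Write $b=(u:v)$ with coprime integers $u,v$, and put $H=\log\max\{|u|,|v|\}$. We may assume that $H$ is large. Since $N$ is not constant,
\begin{equation}\label{eq:Hn}
H\leq\log|n|+O(1).
\end{equation}
For a closed point $P$ of $\PP^1_\Q$, let $\Phi_P$ be the primitive irreducible integral binary form that defines it, and put $\phi_P=|\Phi_P(u,v)|$.

If $P\in S$, then some coordinate function of $\A^{d+1}$ has a pole at $P$. Write this function as $G_1/G_2$ with coprime integral forms of equal degree. Its value at $b$ is an integer, so $G_2(u,v)$ divides the resultant of $G_1$ and $G_2$. As $\Phi_P$ divides $G_2$, we obtain
\begin{equation}\label{eq:atS}
\log\phi_P=O(1)\qquad(P\in S).
\end{equation}
Thus, for large $H$, the point $b$ is close to $S$ in $\PP^1(\C)$. For each fixed $P\notin S$ it follows that
\begin{equation}\label{eq:offS}
\log\phi_P=H\deg P+O(1).
\end{equation}

\smallskip
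\emph{Step 3: The differential.}
Let $t$ be a coordinate on $\PP^1_\Q$, and form the polynomial \eqref{eq:Q} with respect to $d/dt$. We claim that $Q\neq0$. Otherwise, for each $i$ there is a $j$ with $\beta_i=\alpha_j$, so that $Y_i/X_j$ is constant. If $j\neq i$, then $(X_i:Y_i:-X_j:-Y_j)$ lies both on a fixed line and on $Z$. Since $Z$ contains no line, this point is constant. So $X_i/Y_i$ is constant, whether or not $j=i$. Then all $X_i/N$ are constant, and hence so is $N^d$, a contradiction.

Let $cT^{d-k}$ be the leading term of $Q$, where $1\leq k\leq d$. By homogeneity, the $k$-differential $\omega=c\,(dt)^k$ does not depend on the parameter used to compute it. It is defined over $\Q$. Put
$$o_P=\ord_P\omega,\qquad m_P=\ord_PN.$$
Let $\EE$ be the finite set of closed points $P\notin S$ with $(o_P,m_P)\neq(0,0)$. A logarithmic derivative has order at least $-1$, so $o_P\geq-k$ for $P\in S$. Since the divisor of $\omega$ has degree $-2k$, we get
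\begin{equation}\label{eq:degree}
\sum_{P\in\EE}o_P\deg P\leq k(s-2).
\end{equation}
Factoring $N$ into forms and using \eqref{eq:atS}, we also get
\begin{equation}\label{eq:logn}
\log|n|=\sum_{P\in\EE}m_P\log\phi_P+O(1).
\end{equation}

For $P\in\EE$ choose a geometric point $\tau$ above $P$, and let $g_P$ be the monodromy of the roots of $F$ around $\tau$. Both $N$ and the coefficients of $F$ are regular at $\tau$. So Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:local}
jm_P\leq\ind(g_P^j)+jo_P+k(j-1)\qquad(j\geq1).
\end{equation}

\smallskip
\emph{Step 4: Ramification in $L$.}
In the sums below, $p^j\,\|\,\phi_P$ runs over the exact prime power divisors of $\phi_P$ with $j\geq1$. We show that
\begin{equation}\label{eq:ram}
\sum_{P\in\EE}\ \sum_{p^j\|\phi_P}\ind(g_P^j)\log p\leq\log|\Delta|+O(1).
\end{equation}
This rests on the usual description of inertia in a specialization (see Beckmann \cite{Beckmann}), whose proof we recall.

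We may choose $t$ so that $\infty\notin\EE$. At each chosen $\tau$, expand the $X_i$ as power series in $(t-\tau)^{1/e}$, where $e=d!$. Let $k_1$ be a Galois number field containing the points $\tau$, the $e$-th roots of unity and all coefficients of these series. By Eisenstein's theorem, the coefficients are integral outside a computable finite set $\Sigma$ of rational primes. Enlarge $\Sigma$ by the primes $p\leq d$, the primes ramified in $k_1$, and those dividing the leading coefficient or the discriminant of $\prod_{P\in\EE}\Phi_P(t,1)$. The primes in $\Sigma$ contribute $O(1)$ to \eqref{eq:ram}, since $\ind(g)<d$ for all $g$.

A prime $p\notin\Sigma$ divides at most one $\phi_P$ with $P\in\EE$. If $p^j\,\|\,\phi_P$, then $t(b)-\tau$ has valuation $j$ at some prime $\mathfrak p$ of $k_1$ above $p$. The series converge $\mathfrak p$-adically at an $e$-th root $y$ of $t(b)-\tau$, and their values are the $d$ distinct roots of $f$. The inertia group fixes the coefficients, and it multiplies $y$ by exactly the $j$-th powers of the $e$-th roots of unity. It therefore acts on the roots of $f$ through $\langle g_P^j\rangle$. Thus $\ord_p\Delta=\ind(g_P^j)$, which proves \eqref{eq:ram}.

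\smallskip
\emph{Step 5: Summation.}
We control the repeated prime factors of the $\phi_P$ as in Granville \cite{Granville}. Apply (V) to $\PP^1_\Q$ with the divisor $S+\sum_{P\in\EE}P$. In view of \eqref{eq:atS}, this gives
$$\Bigl(s-2+\sum_{P\in\EE}\deg P\Bigr)H\leq\sum_{P\in\EE}\ \sum_{p\mid\phi_P}\log p+\eta H+O(1).$$
By \eqref{eq:offS} this can be rewritten as
$$\sum_{P\in\EE}\ \sum_{p^j\|\phi_P}(j-1)\log p\leq(2-s+\eta)H+O(1).$$
On the other hand, \eqref{eq:offS} and \eqref{eq:degree} give
$$\sum_{P\in\EE}\ \sum_{p^j\|\phi_P}jo_P\log p\leq k(s-2)H+O(1).$$
Now multiply \eqref{eq:local} by $\log p$, and sum over $P\in\EE$ and $p^j\,\|\,\phi_P$. The terms in $s-2$ cancel, and \eqref{eq:logn} and \eqref{eq:ram} yield
$$\log|n|\leq\log|\Delta|+k\eta H+O(1).$$
The proposition follows from \eqref{eq:Hn}, as $k\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\eps$ and $\delta$ are conjugate. Then $\eps\mapsto n-\eps$ defines an automorphism of $L$ of order $2$, so $d$ is even. In this case $\kappa=6/d$, and Proposition~\ref{prop:six} applies.

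Suppose that they are not conjugate. By Propositions~\ref{prop:six} and~\ref{prop:one}, it remains to bound $h(\eps)$ and $h(\delta)$ with exponent $1$. The point $\eps/\delta\in\PP^1$ meets $\{0,-1,\infty\}$ only at primes dividing $Mn$. So (V) gives
$$h(\eps/\delta)\leq(1+\eta)\bigl(\log|n|+\tfrac1d\log|\Delta|\bigr)+O(1).$$
By Lemma~\ref{lem:height},
$$\max\{h(\eps),h(\delta)\}\leq\Bigl(1-\frac1d+\eta\Bigr)\log|n|+\frac{1+\eta}{d}\log|\Delta|+O(1).$$
Inserting the bound of Proposition~\ref{prop:one} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $L$ is $\Q$ or imaginary quadratic, then $\eps$ and $\delta$ are roots of unity. If $L$ is real quadratic and the solution is nontrivial, then $n(n-\mathrm{Tr}\,\eps)=\mathrm{Norm}\,\delta-\mathrm{Norm}\,\eps$ is nonzero, and so equals $\pm2$. In these cases $\HH$ is absolutely bounded.

For $d\geq3$ we combine Theorem~\ref{th:main} with $\log|\Delta|\leq\frac dD\log|\Delta_K|$. We always have $\kappa d/D\leq6/D$. Moreover, $\kappa d/D\leq1$ unless $d=D=4$ and $\eps,\delta$ are conjugate, in which case $K$ has a quadratic subfield.
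\end{proof}

\section{A bound without Vojta's inequality}\label{sec:baker}

\begin{proof}[Proof of Proposition~\ref{prop:baker}]
Here implied constants are effective and depend only on $d$. By Bugeaud and Gy\H{o}ry \cite[Lemma~1]{BuGy}, the field $L$ has fundamental units $\xi_1,\dots,\xi_t$ with $\prod_l h(\xi_l)\ll R_L$ such that the exponents of any unit $u$ in this basis are $O(h(u))$. We also have $h(\xi_l)\gg1$, and so $R_L\gg1$. Put $X=\max\{\HH,3\}$.

Let $\gamma$ be one of the numbers $\delta_1/\delta_2$ and $-\eps_i/\delta_i$. Then $\gamma\neq1$. It is a root of unity times a product of powers of $t$ numbers of heights at most $2h(\xi_1),\dots,2h(\xi_t)$. The exponents are $O(X)$, and all these numbers lie in a field of degree at most $d^2$. Matveev's theorem \cite[Corollary~2.3]{Matveev} therefore gives
$$-\log|\gamma-1|\leq O(R_L\log X).$$
Number the conjugates so that $|\eps_1|,|\eps_2|\leq1$. Then
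$$|n|\leq1+|\delta_2|\leq1+\frac2{|\delta_1/\delta_2-1|},\qquad|\delta_i|=\frac{|n|}{|1+\eps_i/\delta_i|},\qquad|\eps_i|\leq|n|+|\delta_i|.$$
Hence $X\ll R_L\log X$, and the claim follows.
\end{proof}

\section{Examples: large sums in fields of small discriminant}\label{sec:examples}

We prove Theorem~\ref{th:sharp}, starting with an observation. Let $f\in\Z[T]$ be a monic irreducible cubic that has no triple root modulo any prime $p\geq5$. No such prime is totally ramified in the field defined by $f$, so $\ord_p\Delta\leq1$. The powers of $2$ and $3$ in $\Delta$ are bounded, and $\mathrm{disc}(f)/\Delta$ is a square. Hence $|\Delta|$ is at most an absolute constant times the squarefree part of $|\mathrm{disc}(f)|$.

\subsection*{Proof of (i)}
We use a Pell equation, as Danilov \cite{Danilov} did for Hall's conjecture. For $l\geq0$ define integers $x,y,z$ by
$$2y+z\sqrt3=(2+\sqrt3)^{4l+1},\qquad x=(3z+1)/2.$$
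Since $(2+\sqrt3)^4=97+56\sqrt3\equiv1\pmod 8$, these are indeed integers, and $x$ is even. The equation $4y^2-3z^2=1$ becomes $x^2-x+1=3y^2$.

Put $n=3x\geq6$. The polynomial $f=T^3-nT^2-4$ has no rational root. Let $\eps$ be a root of $f$ and put $\delta=n-\eps$, so that $\eps^2\delta=-4$. As $n$ is even, the Newton polygon of $f$ shows that $\eps$ has valuation $2/3$ at every place above $2$, where $2$ has valuation $1$. The same then holds for $\delta$. So $\eps$ and $\delta$ divide $2$. Finally,
$$\mathrm{disc}(f)=-16(n^3+27)=-(36y)^2(x+1).$$
A triple root modulo $p\geq5$ would be $0$, because $f$ has no linear term, whereas $f(0)=-4$. The observation gives $|\Delta|\ll x+1\ll n$.

\subsection*{Proof of (ii)}
Let $w$ be a nonzero integer, and let $\xi$ be a root of the irreducible polynomial $f=T^3-w^2T-1$. Since $\xi(\xi-w)(\xi+w)=1$, both $\xi$ and $\xi-w$ are units. From $\xi^2=w^2+1/\xi$ we get $\xi^4=w^2\xi^2+\xi=w^4+w^2/\xi+\xi$, that is,
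$$\xi^4-\frac{(\xi-w)^2}{\xi}=w^4+2w.$$
Thus $n=w^4+2w$ is a sum of two units. The unit $\xi^4$ is not $\pm1$, so it has degree $3$. The discriminant of $f$ is $4w^6-27$. Since $f$ has no quadratic term and $f(0)=-1$, it has no triple root modulo any $p\geq5$.

We now force a large square factor in the discriminant. For a positive integer $z$ put $U=6912z^6$ and $w=z(7-U)$. Then
$$1728\,(4w^6-27)=U(7-U)^6-6^6.$$
The right side has a double zero at $U=1$. So it equals $(U-1)^2G(z)$, where $G\in\Z[z]$ has degree $30$. Fix a prime $p$ for which $G$ has a root in $\Z_p$. For each $l\geq1$ choose $z$ congruent to this root modulo $p^{2l}$, with $p^{2l}\leq z<2p^{2l}$. Then $p^{2l}$ divides $G(z)$, and the observation gives
$$|\Delta|\ll|G(z)|/p^{2l}\ll z^{29}.$$
As $n\asymp z^{28}$, this proves (ii).

\subsection*{Proof of (iii)}
For $n\geq3$ the polynomial $T^d-nT^{d-1}-1$ is irreducible by Perron's criterion. A root $\eps$ satisfies $\eps^{d-1}(n-\eps)=-1$, so $\eps$ and $n-\eps$ are units. The discriminant formula for trinomials gives $|\Delta|\leq(d-1)^{d-1}n^d+d^d$. This completes the proof of Theorem~\ref{th:sharp}.

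\end{document}
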